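\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\ree}{\mathbb R^{n+1}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\eps}{\varepsilon}
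\newcommand{\np}{\nabla_{\parallel}}
\newcommand{\hA}{\widehat A}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Square function bounds for layer potentials]
{Critical perturbations of second order elliptic operators: a short proof
of the square function bounds for layer potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bortz, Hofmann,
Luna Garcia, Mayboroda and Poggi on $L^2$ square function bounds for the
single layer potential of $-\dv(A\nabla+B_1)+B_2\cdot\nabla+V$, where the
coefficients are complex and $t$-independent and the lower order terms are
small in critical Lebesgue spaces. After a Fourier transform in $t$, the
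lower order terms contribute an explicit Carleson sequence. The second order
part is handled by a local $Tb$ lemma, which we prove by maximizing a
quadratic functional on each dyadic cube, with no stopping time. Neither the
solution of the Kato problem nor any earlier bound for layer potentials is
assumed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we give a new proof of the square function estimate on which
Bortz, Hofmann, Luna Garcia, Mayboroda and Poggi \cite{BHLMP1,BHLMP2} base
their study of $L^2$ boundary value problems for elliptic operators with
critical lower order terms. The operators act on functions of
$(x,t)\in\rn\times\R$, $n\ge3$, and have the form
\begin{equation}\label{eq.op}
\cL=-\dv\big([A+M]\nabla+B_1\big)+B_2\cdot\nabla+V.
\end{equation}
All coefficients are complex and depend on $x$ only. The
$(n+1)\times(n+1)$ matrix $A$ satisfies
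\begin{equation}\label{eq.ell}
\re\big(A(x)\xi\cdot\bar\xi\big)\ge\lambda|\xi|^2
\quad(\xi\in\C^{n+1},\ \text{a.e. }x\in\rn),\qquad
\|A\|_{L^\infty(\rn)}\le\Lambda,
\end{equation}
for some $\lambda,\Lambda>0$. The matrix $M$, the vector fields $B_1,B_2$
and the potential $V$ are small in the scale-invariant norms:
\begin{equation}\label{eq.small}
\|M\|_{L^\infty(\rn)}+\|B_1\|_{L^n(\rn)}+\|B_2\|_{L^n(\rn)}
+\|V\|_{L^{n/2}(\rn)}<\eps_0.
\end{equation}
A typical example is the magnetic Schr\"odinger operator
$-(\nabla-i\mathbf a)\cdot A(\nabla-i\mathbf a)+V$ with $\mathbf a$ small in
$L^n(\rn)$. The single layer potential $\cS^{\cL}f$ is the finite energy
solution of $\cL u=f\otimes\delta_{t=0}$, and $\cS^{\cL}_tf$ is its
restriction to height $t$; see Definition \ref{def.sl}.

\begin{theorem}[Square function bound for the single layer potential]
\label{thm.main}
There is $\eps_0=\eps_0(n,\lambda,\Lambda)>0$ such that, if $\cL$ is given
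by \eqref{eq.op} and satisfies \eqref{eq.ell} and \eqref{eq.small}, then for
every integer $m\ge1$ and every $f\in L^2(\rn)$,
\[
\iint_{\ree_+}\big|t^m\partial_t^m\nabla\cS_t^{\cL}f(x)\big|^2\,
\frac{dx\,dt}{t}\le C(m,n,\lambda,\Lambda)\,\|f\|_{L^2(\rn)}^2 .
\]
The same is true for $\cL^*$, and in $\ree_-$ with the measure $dx\,dt/|t|$.
\end{theorem}

Here $\nabla$ is the gradient in all $n+1$ variables. Its last component
gives the bound for $t^m\partial_t^{m+1}\cS_t^{\cL}f$ which is the main
theorem of \cite{BHLMP1}. The slice estimates and solvability results
obtained in that paper are not revisited here.

The proof has three steps. First, a Fourier transform in $t$ replaces
$\cL$ by a holomorphic family of coercive problems on $\rn$. One contour
integral of their solutions represents $t^m\partial_t^m\nabla\cS^\cL_tf$, for
every $m$. Second, in the problem at length scale $2^k$ the lower order
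terms have size $\|W\|_{L^n(Q)}$ on each cube $Q$ of side $2^k$, where
$W=|B_1|+|B_2|+|V|^{1/2}$. By H\"older's inequality,
$\|W\|_{L^n(Q)}^2|Q|$ is a Carleson sequence, so these terms can be
discarded before any testing function is chosen. Third, the second order
part is treated by a local $Tb$ lemma (Lemma \ref{lem.tb}), which we prove
by a telescoping sum. Apart from elementary Hilbert space theory, Fourier
analysis and Cauchy's theorem, the only tools are the Sobolev and trace
inequalities and Carleson's lemma. Smallness is needed only for coercivity;
see Remark \ref{rem.large}.

Section \ref{sec.pre} fixes the notation. Section \ref{sec.ell} contains
the energy estimates for the transformed equation, and Section
\ref{sec.rep} the contour formula. Theorem \ref{thm.main} is proved in
Section \ref{sec.tb}.

We now describe earlier work and what we take from it. Square function
bounds for layer potentials with complex $t$-independent coefficients were
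studied by perturbation in \cite{AAAHK}. For $W=0$, Theorem \ref{thm.main}
is due to Ros\'en \cite{Ro1}, who combined the first order formalism of
Auscher, Axelsson and McIntosh \cite{AAM1} with the quadratic estimate of
Axelsson, Keith and McIntosh \cite{AKM}. That estimate extends the solution
of the Kato problem \cite{AHLMT}. Grau de la Herr\'an and Hofmann \cite{GH}
gave another proof under De Giorgi--Nash--Moser bounds. The argument of
\cite{BHLMP1} carries the lower order terms through the method of
\cite{GH}. It uses $L^p$ Caccioppoli inequalities obtained from
\v{S}ne\u{\i}berg's lemma, Green's formula and double layer potentials, a
reduction to large $m$, and a stopping time construction, and it imports a
second family of testing functions from \cite{AHLMT}. None of this is needed
below. When $B_1=B_2=0$ and $n\ge5$, Morris and Turner \cite{MT} obtain
quadratic estimates for $V\in L^{n/2}$ by building the potential into the
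first order operator. Our treatment of the lower order terms is a
comparison of resolvents, and is closer in spirit to the work of Gesztesy,
Hofmann and Nichols \cite{GHN} on square root domains.

Proposition \ref{prop.qe} below is a form of the quadratic estimate of
\cite{AKM}, and we prove it in full. The operator $D\hA$ comes from
\cite{AAM1}. The principal part approximation and the testing functions
follow \cite{AT,HM,AHLMT,AKM}, and most closely the direct proof in
\cite{AAM2}. In \cite{AHLMT,AKM,AAM2} the argument then requires a
decomposition into sectors, introduced in \cite{HLM}, a stopping time, and a
John--Nirenberg lemma for Carleson measures. Stopping times are also used in
the local $Tb$ theorems of \cite{GH,Ro2} and in recent work such as
\cite{Ny}. Our proof of Lemma \ref{lem.tb} replaces all three devices. The
statement of that lemma is implicit in the papers just cited, but we have
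not found this proof of it in the literature. It is an instance of the
Bellman function method \cite{NTV}, and was also suggested by the matrix
Carleson embedding theorem of \cite{CT} and by the use of subadditive
energies in homogenization \cite{AKMo}.

\section{Preliminaries}\label{sec.pre}

We take $\eps_0\le\lambda/2$. Then $A+M$ satisfies \eqref{eq.ell} with
constants $\lambda/2$ and $\Lambda+\lambda/2$, so we may and do assume that
$M=0$. The following notation is used throughout.

\begin{itemize}
\item Vectors in $\C^{n+1}$ are written $\xi=(\xi_\parallel,\xi_\perp)$ with
$\xi_\parallel\in\C^n$, and $\nabla=(\np,\partial_t)$. The dot product is
bilinear. Matrices carry the Hilbert--Schmidt norm $|\cdot|$.
\item $\|\cdot\|_p$ is the norm of $L^p(\rn)$. Implicit constants depend
only on $n,\lambda,\Lambda$, unless a subscript indicates otherwise.
\item $\DD_k$ is the family of dyadic cubes in $\rn$ of side $2^k$, and
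$\DD=\bigcup_{k\in\Z}\DD_k$. The letters $P,Q$ denote members of $\DD$. The
mean of $h$ over $Q$ is $\av hQ$, and
$E_kh=\sum_{Q\in\DD_k}\av hQ\one_Q$.
\item $W=|B_1|+|B_2|+|V|^{1/2}$. We take $\eps_0$ so small that
$\|W\|_n\le2\eps_0+\eps_0^{1/2}\le1$.
\item For $d\ge3$, $Y^{1,2}(\R^d)\subset L^{2d/(d-2)}(\R^d)$ is the
completion of $C_c^\infty(\R^d)$ in the norm $\|\nabla u\|_{L^2(\R^d)}$.
Note that $Y^{1,2}(\ree)\subset L^2(\R;Y^{1,2}(\rn))$.
\end{itemize}

The H\"older and Sobolev inequalities give
$\|Wv\|_2\lesssim\|W\|_n\|\np v\|_2$ for $v\in Y^{1,2}(\rn)$, and
\begin{equation}\label{eq.sob}
2^k\|Wv\|_{L^2(Q)}\lesssim\|W\|_{L^n(Q)}
\big(\|v\|_{L^2(Q)}+2^k\|\np v\|_{L^2(Q)}\big),\qquad Q\in\DD_k,
\end{equation}
for $v\in W^{1,2}(Q)$. Applying the first inequality for each fixed $t$, we
see that
\[
B_{\cL}[u,\Phi]=\iint_{\ree}(A\nabla u+B_1u)\cdot\overline{\nabla\Phi}
+(B_2\cdot\nabla u+Vu)\overline\Phi
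\]
is bounded on $Y^{1,2}(\ree)$, and coercive if $\eps_0$ is small. The trace
$\Phi\mapsto\Phi(\cdot,0)$ maps $Y^{1,2}(\ree)$ boundedly into
$\dot H^{1/2}(\rn)$. The Lax--Milgram theorem therefore justifies the
following definition, which is that of \cite{Bar,BHLMP1}.

\begin{definition}[Single layer potential]\label{def.sl}
For $f\in L^2(\rn)\cap\dot H^{-1/2}(\rn)$, let $\cS f=\cS^\cL f$ be the
unique element of $Y^{1,2}(\ree)$ such that
\begin{equation}\label{eq.sl}
B_\cL[\cS f,\Phi]=\int_{\rn}f(x)\overline{\Phi(x,0)}\,dx
\qquad\text{for all }\Phi\in Y^{1,2}(\ree),
\end{equation}
and put $\cS_tf=\cS f(\cdot,t)$.
\end{definition}

Such $f$ are dense in $L^2(\rn)$. For $m\ge1$ and $t\ne0$, the operator
$\partial_t^m\nabla\cS_t$ is extended to $L^2(\rn)$ by continuity, as
Proposition \ref{prop.rep} permits. The hypotheses are invariant under
taking adjoints and under the reflection $t\mapsto-t$. Hence it suffices to
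treat $\cL$ in the upper half-space.

\begin{lemma}[Carleson's lemma]\label{lem.carleson}
Suppose that $a_P\ge0$ and $\sum_{P\subseteq Q}a_P\le K|Q|$ for all
$Q\in\DD$. Then $\sum_{P\in\DD}a_P|\av hP|^2\le4K\|h\|_2^2$ for all
$h\in L^2(\rn)$.
\end{lemma}

\begin{proof}
Let $h^*=\sup_k|E_kh|$. By grouping the cubes with $|\av hP|>s$ under the
maximal ones, we see that the corresponding $a_P$ add up to at most
$K|\{h^*>s\}|$. Integrate against $2s\,ds$ and use Doob's inequality
$\|h^*\|_2\le2\|h\|_2$.
\end{proof}

\section{Elliptic estimates for the transformed equation}\label{sec.ell}

Let $\delta\in(0,1/2)$ be a small constant depending only on
$n,\lambda,\Lambda$, and set
\[
\Sigma=\{z\in\C:|\im z|<\delta|z|\},\qquad
\Sigma_k=\{z\in\Sigma:2^k\le|z|\le2^{k+2}\}.
\]
Real $z$ will be the reciprocal of the Fourier variable dual to $t$, so
$|z|$ is a length scale.

\subsection{Energy estimates}
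For $z\in\Sigma$ and $v,\varphi\in W^{1,2}(\rn)$, put
$\nabla_zv=(z\np v,iv)$ and
\begin{align*}
\fa_z[v,\varphi]&=\int_{\rn}A\nabla_zv\cdot\overline{\nabla_{\bar z}\varphi},\\
\fb_z[v,\varphi]&=\int_{\rn}zvB_1\cdot\overline{\nabla_{\bar z}\varphi}
+z(B_2\cdot\nabla_zv)\bar\varphi+z^2Vv\bar\varphi .
\end{align*}
Both forms are polynomials in $z$, since
$\overline{\nabla_{\bar z}\varphi}=(z\np\bar\varphi,-i\bar\varphi)$. The
size of $\fb_z$ is measured by
\[
\omega_k=\sum_{Q\in\DD_k}\|W\|_{L^n(Q)}\one_Q\ \le\ \|W\|_n\ \le\ 1.
\]

\begin{lemma}[Size of the lower order terms]\label{lem.lot}
If $z\in\Sigma_k$, then
$|\fb_z[v,\varphi]|\lesssim\|\omega_k\nabla_zv\|_2\|\nabla_z\varphi\|_2$.
\end{lemma}

\begin{proof}
The integrand is at most
$|zWv||\nabla_z\varphi|+|\nabla_zv||zW\varphi|+|zWv||zW\varphi|$. By
\eqref{eq.sob} and $\|W\|_n\le1$, its integral over $Q\in\DD_k$ is
$\lesssim\|W\|_{L^n(Q)}\|\nabla_zv\|_{L^2(Q)}\|\nabla_z\varphi\|_{L^2(Q)}$.
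Sum over $Q$ by the Cauchy--Schwarz inequality.
\end{proof}

Since $|\nabla_{\bar z}v-\nabla_zv|\le2\delta|\nabla_zv|$, we have
$\re\fa_z[v,v]\ge(\lambda-2\delta\Lambda)\|\nabla_zv\|_2^2$. By Lemma
\ref{lem.lot}, if $\delta$ and $\eps_0$ are small, then
\begin{equation}\label{eq.coer}
\re\fa_z[v,v]\ge\tfrac\lambda2\|\nabla_zv\|_2^2,\qquad
\re(\fa_z+\fb_z)[v,v]\ge\tfrac\lambda2\|\nabla_zv\|_2^2,\qquad z\in\Sigma.
\end{equation}
We impose no further condition on $\eps_0$.

Given $f\in L^2(\rn)$, let $w_z,w_z^0\in W^{1,2}(\rn)$ be the solutions of
\[
(\fa_z+\fb_z)[w_z,\varphi]=\fa_z[w^0_z,\varphi]=\int_{\rn}f\bar\varphi
\qquad\text{for all }\varphi\in W^{1,2}(\rn),
\]
provided by the Lax--Milgram theorem, and set
\[
G(z)=\nabla_zw_z,\qquad G^0(z)=\nabla_zw_z^0 .
\]
Testing with $w_z$ gives $\|G(z)\|_2\lesssim\|f\|_2$. The map
$G:\Sigma\to L^2(\rn;\C^{n+1})$ is holomorphic, because $\fa_z+\fb_z$ defines
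a polynomial family of isomorphisms from $W^{1,2}(\rn)$ to its antidual.
Moreover, $(\fa_z+\fb_z)[w_z-w_z^0,\varphi]=-\fb_z[w_z^0,\varphi]$. Taking
$\varphi=w_z-w_z^0$ and using Lemma \ref{lem.lot}, we obtain
\begin{equation}\label{eq.compare}
\|G(z)-G^0(z)\|_2\lesssim\|\omega_kG^0(z)\|_2,\qquad z\in\Sigma_k.
\end{equation}

\subsection{The second order part as a first order system}
Following \cite{AAM1}, define matrix functions $J$ and $\hA$ by
\[
J\xi=\big(\xi_\parallel,(A\xi)_\perp\big),\qquad
\hA J\xi=\big((A\xi)_\parallel,\xi_\perp\big).
\]
Both $J$ and $J^{-1}$ are bounded, as $\re A_{n+1,n+1}\ge\lambda$. Since
$\re(\hA J\xi\cdot\overline{J\xi})=\re(A\xi\cdot\bar\xi)$, the matrices
$\hA$ and $\hA^{-1}$ satisfy \eqref{eq.ell} with constants depending only on
$n,\lambda,\Lambda$. On $L^2(\rn;\C^{n+1})$ let
\[
Dh=(\np h_\perp,-\dv_\parallel h_\parallel),\qquad T=D\hA,
\]
with $\dom D=\{h\in L^2:Dh\in L^2\}$ and $\dom T=\hA^{-1}\dom D$. The
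operator $D$ is a Fourier multiplier with Hermitian symbol, hence
self-adjoint. The closure of its range is
\[
\cH=\{F\in L^2(\rn;\C^{n+1}):\operatorname{curl}F_\parallel=0\},
\]
and $D^2=-\Delta_x$ on $\cH$.

\begin{lemma}[Resolvent bounds and off-diagonal decay]\label{lem.res}
If $\delta$ is small, then $R_z=(I+izT)^{-1}$ exists and is bounded on $L^2$
uniformly in $z\in\Sigma$, and
\begin{equation}\label{eq.G0}
G^0(z)=J^{-1}R_z(0,if).
\end{equation}
Moreover, there is $\kappa=\kappa(n,\lambda,\Lambda)>0$ such that
\begin{equation}\label{eq.od}
\int_Q|R_zh|^2\lesssim\int_{\rn}e^{-\kappa2^{-k}\dist(x,Q)}|h(x)|^2\,dx,
\qquad z\in\Sigma_k,\quad Q\in\DD_k.
\end{equation}
\end{lemma}

\begin{proof}
Write $I+izT=z(z^{-1}\hA^{-1}+iD)\hA$. Here $iD$ is skew-adjoint and
$z^{-1}=\pm|z|^{-1}(1+O(\delta))$. So for small $\delta$,
\[
\big|\re\langle(z^{-1}\hA^{-1}+iD)h,h\rangle\big|\gtrsim|z|^{-1}\|h\|_2^2,
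\qquad h\in\dom D,
\]
and likewise for the adjoint. Thus $z^{-1}\hA^{-1}+iD$ has an inverse of
norm $\lesssim|z|$, which proves the first assertion.

Next let $g=G^0(z)=(z\np w_z^0,iw_z^0)$. The equation for $w_z^0$ reads
$(Ag)_\perp-iz\dv_\parallel(Ag)_\parallel=if$. Hence
$\hA Jg=((Ag)_\parallel,iw^0_z)$ lies in $\dom D$, and
\[
(I+izT)Jg=\big(z\np w_z^0,(Ag)_\perp\big)
+iz\big(i\np w^0_z,-\dv_\parallel(Ag)_\parallel\big)=(0,if).
\]
This is \eqref{eq.G0}.

Finally, let $\phi$ be real, bounded and Lipschitz. Then $e^{\pm\phi}$
preserves $\dom T$, and $e^\phi(I+izT)e^{-\phi}=I+izT+Z$, where $Z$ is
multiplication by a matrix with $|Z|\lesssim|z||\np\phi|$. If
$|z|\|\np\phi\|_\infty$ is small, then
$e^\phi R_ze^{-\phi}=R_z(I+ZR_z)^{-1}$ has norm $\lesssim1$. Take
$\phi(x)=-\frac\kappa2\min\{2^{-k}\dist(x,Q),r\}$ with $\kappa$ small, and
let $r\to\infty$ to get \eqref{eq.od}.
\end{proof}

By \eqref{eq.od}, the limit $R_zh=\lim_{r\to\infty}R_z(h\one_{\{|x|<r\}})$
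exists in $L^2_{\mathrm{loc}}$ for all $h\in L^2+L^\infty$, and it still
satisfies \eqref{eq.od}. In particular, we may define a matrix function
$\gamma_z$ by $\gamma_z(x)\xi=(R_z\xi)(x)$ for constant vectors $\xi$, and
\begin{equation}\label{eq.gamma}
\int_Q|\gamma_z|^2\lesssim|Q|,\qquad z\in\Sigma_k,\quad Q\in\DD_k.
\end{equation}

\section{A contour formula for the single layer potential}\label{sec.rep}

Fix $\theta\in(0,\pi/2)$ with $\sin\theta=\delta/2$. Let $\cC$ be the
contour that comes in from infinity along the ray $\arg\zeta=\pi-\theta$ and
leaves along the ray $\arg\zeta=\theta$. For $\zeta\in\cC\setminus\{0\}$ we
have $1/\zeta\in\Sigma$ and $|e^{i\zeta}|=e^{-\delta|\zeta|/2}$.

\begin{proposition}[Representation formula]\label{prop.rep}
Let $f$ be as in Definition \ref{def.sl}. For $m\ge1$ and $t>0$,
\begin{equation}\label{eq.rep}
t^m\partial_t^m\nabla\cS_tf=\frac{i^m}{2\pi}\int_{\cC}
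\zeta^{m-1}e^{i\zeta}\,\big[G(t/\zeta)-G(t)\big]\,d\zeta .
\end{equation}
The integral converges absolutely in $L^2(\rn;\C^{n+1})$, with norm
$\lesssim_m\|f\|_2$. Consequently $\partial_t^m\nabla\cS_t$ extends
continuously to $L^2(\rn)$, and \eqref{eq.rep} holds for the extension.
\end{proposition}

\begin{proof}
Put $u=\cS f$ and $U=\nabla u$, and denote by
$\hat u(\tau)=\int e^{-it\tau}u(\cdot,t)\,dt$ the Fourier--Plancherel
transform in $L^2(\R;Y^{1,2}(\rn))$. Since
$\hat U=(\np\hat u,i\tau\hat u)=\tau\nabla_{1/\tau}\hat u$ is square
integrable, $\hat u(\tau)\in W^{1,2}(\rn)$ for a.e.\ $\tau$. In
\eqref{eq.sl} take $\Phi(x,t)=\varphi(x)\psi(t)$, with
$\varphi\in C_c^\infty(\rn)$ and $\hat\psi\in C_c^\infty(\R\setminus\{0\})$.
The coefficients do not depend on $t$, so Plancherel's theorem gives
\[
\int_\R\tau^2(\fa_{1/\tau}+\fb_{1/\tau})[\hat u(\tau),\varphi]\,
\overline{\hat\psi(\tau)}\,d\tau
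=\int_{\rn}f\bar\varphi\,dx\int_\R\overline{\hat\psi(\tau)}\,d\tau .
\]
Letting $\varphi$ run through a countable dense subset of $W^{1,2}(\rn)$, we
conclude that $\tau^2\hat u(\tau)=w_{1/\tau}$ for a.e.\ $\tau$. That is,
$\hat U(\tau)=\tau^{-1}G(1/\tau)$.

For $\eps>0$ define $U_\eps$ by $\hat U_\eps=e^{-\eps|\tau|}\hat U$. Then
\[
\partial_t^mU_\eps(t)=\frac{i^m}{2\pi}\int_\R
\tau^{m-1}e^{it\tau}e^{-\eps|\tau|}G(1/\tau)\,d\tau .
\]
On the half-line $\pm\tau>0$ we have $e^{-\eps|\tau|}=e^{\mp\eps\tau}$, and
$G$ is bounded and holomorphic in $\Sigma$. So for $t>0$, Cauchy's theorem
allows us to rotate the two half-lines onto the two rays of $\cC$. Now let
$\eps\to0$. The left side converges to $\partial_t^mU$ in the sense of
distributions, and the right side converges locally uniformly in $t>0$ by
dominated convergence. The substitution $\tau=\zeta/t$ gives
\[
t^m\partial_t^mU(t)=\frac{i^m}{2\pi}\int_\cC
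\zeta^{m-1}e^{i\zeta}G(t/\zeta)\,d\zeta .
\]
Finally, $\int_\cC\zeta^{m-1}e^{i\zeta}\,d\zeta=0$, because the integrand is
entire and decays exponentially in the sector above $\cC$. Hence we may
subtract $G(t)$. The norm bound follows from $\|G(z)\|_2\lesssim\|f\|_2$.
\end{proof}

\section{Square function bounds via a local $Tb$ lemma}\label{sec.tb}

\subsection{Reduction to a dyadic estimate}
We shall deduce Theorem \ref{thm.main} from the following statement, in which
$m$ no longer appears.

\begin{theorem}[Dyadic square function bound]\label{thm.dyadic}
For all $z,z'\in\Sigma_0$ and $f\in L^2(\rn)$,
\[
\sum_{k\in\Z}\|G(2^kz)-G(2^kz')\|_2^2\lesssim\|f\|_2^2 .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm.main}, assuming Theorem
\ref{thm.dyadic}]
For $z,z'\in\Sigma$ let
\[
\rho(z,z')=\Big(\int_0^\infty\|G(tz)-G(tz')\|_2^2\,\frac{dt}t\Big)^{1/2}.
\]
Then $\rho$ satisfies the triangle inequality, and $\rho(sz,sz')=\rho(z,z')$
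for $s>0$. If $1\le|z|\le2$, write $t=2^kr$ with $1\le r<2$ and apply Theorem
\ref{thm.dyadic} to the points $rz,r\in\Sigma_0$. This gives
$\rho(z,1)\lesssim\|f\|_2$. Therefore, if $2^j\le|z|<2^{j+1}$,
\[
\rho(z,1)\le\rho(2^{-j}z,1)+|j|\,\rho(2,1)
\lesssim\big(1+\big|\log|z|\big|\big)\|f\|_2 .
\]
By \eqref{eq.rep} and Minkowski's inequality,
\[
\Big(\int_0^\infty\|t^m\partial_t^m\nabla\cS_tf\|_2^2\,\frac{dt}t\Big)^{1/2}
\le\int_\cC|\zeta|^{m-1}e^{-\delta|\zeta|/2}\rho(1/\zeta,1)\,|d\zeta|
\lesssim_m\|f\|_2 .\qedhere
\]
\end{proof}

\subsection{Approximation by the principal part}
We first show that, on $\cH$, the resolvent $R_z$ may be replaced by
$\gamma_z$ times a dyadic average.

\begin{lemma}[Averages of derivatives]\label{lem.avg}
For $h\in\dom D$, $k\in\Z$ and $0<\eta\le1$,
\[
\|E_kDh\|_2\lesssim\eta^{-1/2}2^{-k}\|h\|_2+\eta^{1/2}\|Dh\|_2 .
\]
\end{lemma}

\begin{proof}
For $Q\in\DD_k$, choose a smooth $\chi$, compactly supported in the interior
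of $Q$, with $0\le\chi\le1$, $|\np\chi|\lesssim(\eta2^k)^{-1}$ and
$|\{x\in Q:\chi(x)\ne1\}|\le\eta|Q|$. Write $Dh=\chi Dh+(1-\chi)Dh$ and
integrate the first term by parts to get
\[
\Big|\int_QDh\Big|\lesssim(\eta|Q|)^{1/2}
\big((\eta2^k)^{-1}\|h\|_{L^2(Q)}+\|Dh\|_{L^2(Q)}\big).
\]
Square, divide by $|Q|$, and sum over $Q$.
\end{proof}

\begin{proposition}[Principal part approximation]\label{prop.ppa}
For $z\in\Sigma_0$ and $F\in\cH$,
\[
\sum_{k\in\Z}\|R_{2^kz}F-\gamma_{2^kz}E_kF\|_2^2\lesssim\|F\|_2^2 .
\]
\end{proposition}

\begin{proof}
By \eqref{eq.gamma}, $\|\gamma_{2^kz}E_kF\|_2\lesssim\|E_kF\|_2$, so
$N_k=R_{2^kz}-\gamma_{2^kz}E_k$ is bounded on $L^2$. On $Q\in\DD_k$ we have
$N_kF=R_{2^kz}(F-\av FQ)$. Apply \eqref{eq.od} and the inequality
$|F(x)-\av FQ|^2\le|Q|^{-1}\int_Q|F(x)-F(y)|^2\,dy$, and sum over $Q$. For
$F\in W^{1,2}$ this gives
\begin{equation}\label{eq.low}
\|N_kF\|_2^2\lesssim2^{-kn}\iint e^{-\kappa2^{-k}|x-y|}|F(x)-F(y)|^2\,dx\,dy
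\lesssim4^k\|\np F\|_2^2,
\end{equation}
where the last step uses $\|F(\cdot+y)-F\|_2\le|y|\|\np F\|_2$. On the other
hand, for $h\in\dom D$,
\[
R_{2^kz}Dh=R_{2^kz}T\hA^{-1}h=(i2^kz)^{-1}(I-R_{2^kz})\hA^{-1}h
\]
has norm $\lesssim2^{-k}\|h\|_2$. Together with Lemma \ref{lem.avg}, this
yields
\begin{equation}\label{eq.high}
\|N_kDh\|_2\lesssim\eta^{-1/2}2^{-k}\|h\|_2+\eta^{1/2}\|Dh\|_2,
\qquad0<\eta\le1.
\end{equation}

Now let $F\in\cH$, and write $F=\sum_jF_j$, where $F_j\in\cH$ is obtained by
restricting the Fourier transform of $F$ to frequencies of modulus in
$[2^{-j},2^{1-j})$. Then $\|\np F_j\|_2\lesssim2^{-j}\|F_j\|_2$. Also
$F_j=Dh_j$, where $h_j=D(-\Delta_x)^{-1}F_j$ satisfies
$\|h_j\|_2\lesssim2^j\|F_j\|_2$. Use \eqref{eq.low} for $j\ge k$, and
\eqref{eq.high} with $\eta=2^{j-k}$ for $j<k$. In both cases
\[
\|N_kF_j\|_2\lesssim2^{-|j-k|/2}\|F_j\|_2 .
\]
Since $\sum_j\|F_j\|_2^2=\|F\|_2^2$, Young's inequality for sequences
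finishes the proof.
\end{proof}

\subsection{The local $Tb$ lemma}
The next lemma involves no differential equation. For each $P\in\DD$, let
$\beta_P$ be a square integrable $d\times d$ matrix function supported in
$P$. For $b\in L^2(Q;\C^d)$ put
\[
\cE_Q(b)=\int_Q|b|^2+\sum_{P\subseteq Q}\|\beta_P\av bP\|_2^2 .
\]

\begin{lemma}[Local $Tb$ lemma]\label{lem.tb}
Suppose that for each $Q\in\DD$ and each unit vector $\xi\in\C^d$ there is
$b\in L^2(Q;\C^d)$ with
\begin{equation}\label{eq.test}
|\av bQ-\xi|\le\tfrac12,\qquad\cE_Q(b)\le K|Q| .
\end{equation}
Then $\sum_{P\subseteq Q}\|\beta_P\|_2^2\le16dK^2|Q|$ for all $Q\in\DD$.
\end{lemma}

\begin{proof}
The hypothesis persists if some of the $\beta_P$ are replaced by $0$, so we
may assume that only finitely many are nonzero. Then $\cE_Q^{1/2}$ is an
equivalent Hilbert norm on $L^2(Q;\C^d)$, with inner product
$\cE_Q(\cdot,\cdot)$. For $\xi\in\C^d$ define $b_Q^\xi$ by
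\[
\cE_Q(b_Q^\xi,b)=\int_Q\xi\cdot\bar b\qquad\text{for all }b\in L^2(Q;\C^d).
\]
It depends linearly on $\xi$, so $\av{b_Q^\xi}Q=X_Q\xi$ for some $d\times d$
matrix $X_Q$. The functional
\[
\Psi_Q^\xi(b)=2\re\int_Q\xi\cdot\bar b-\cE_Q(b)
=\cE_Q(b_Q^\xi)-\cE_Q(b-b_Q^\xi)
\]
attains its maximum at $b_Q^\xi$, and the maximum is
\[
\mu_Q(\xi)=\cE_Q(b_Q^\xi)=|Q|\;\xi\cdot\overline{X_Q\xi}.
\]

Let $|\xi|=1$. Since $2\re(\xi\cdot\bar b)-|b|^2\le1$ pointwise,
$\mu_Q(\xi)\le|Q|$. If $b$ is as in \eqref{eq.test}, then
$\re\int_Q\xi\cdot\bar b\ge|Q|/2$, and therefore
\[
\mu_Q(\xi)\ge\Psi_Q^\xi\Big(\frac b{2K}\Big)
\ge\frac{|Q|}{2K}-\frac{|Q|}{4K}=\frac{|Q|}{4K}.
\]
It follows that $|X_Q\xi|\ge1/(4K)$. Thus every $X_Q$ is invertible, and its
inverse has operator norm at most $4K$.

Let $P'$ range over the dyadic children of a cube $P$. By the definition of
$\cE_P$,
\[
\Psi_P^\xi(b)+\|\beta_P\av bP\|_2^2=\sum_{P'}\Psi_{P'}^\xi(b|_{P'}).
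\]
Taking $b=b_P^\xi$, we obtain
\[
\|\beta_PX_P\xi\|_2^2\le\sum_{P'}\mu_{P'}(\xi)-\mu_P(\xi).
\]
Sum this over the cubes $P$ in the first $N$ generations of subcubes of $Q$,
starting with $Q$ itself. The right side telescopes, and it is at most $|Q|$
because $0\le\mu_P(\xi)\le|P|$ for every $P$. Hence
$\sum_{P\subseteq Q}\|\beta_PX_P\xi\|_2^2\le|Q|$. Letting $\xi$ run through
the standard basis of $\C^d$, we conclude that
\[
\sum_{P\subseteq Q}\|\beta_P\|_2^2
\le16K^2\sum_{P\subseteq Q}\|\beta_PX_P\|_2^2\le16dK^2|Q|.\qedhere
\]
\end{proof}

\subsection{Testing functions for the second order part}

\begin{proposition}[Quadratic estimate]\label{prop.qe}
For $z,z'\in\Sigma_0$ and $F\in\cH$,
\[
\sum_{k\in\Z}\|(R_{2^kz}-R_{2^kz'})F\|_2^2\lesssim\|F\|_2^2 .
\]
\end{proposition}

\begin{proof}
Put $\Theta_k=R_{2^kz}-R_{2^kz'}$, and
$\beta_P=(\gamma_{2^kz}-\gamma_{2^kz'})\one_P$ for $P\in\DD_k$. By
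Proposition \ref{prop.ppa},
\begin{equation}\label{eq.ppa}
\sum_{k\in\Z}\Big\|\Theta_kF-\sum_{P\in\DD_k}\beta_P\av FP\Big\|_2^2
\lesssim\|F\|_2^2,\qquad F\in\cH.
\end{equation}
By Carleson's lemma, it is enough to show that
$\sum_{P\subseteq Q}\|\beta_P\|_2^2\lesssim|Q|$. By Lemma \ref{lem.tb}, it is
therefore enough to verify \eqref{eq.test} with $K\lesssim1$.

Fix $Q\in\DD_l$, with center $x_Q$, and a unit vector $\xi\in\C^{n+1}$. The
affine function
\[
p(x)=\big(-\tfrac1n\xi_\perp(x-x_Q),\ \xi_\parallel\cdot(x-x_Q)\big)
\]
satisfies $Dp=\xi$. Choose $\chi\in C_c^\infty(2Q)$ with $0\le\chi\le1$,
$\chi=1$ on $Q$ and $|\np\chi|\lesssim2^{-l}$. Then $F_Q=D(\chi p)\in\cH$
equals $\xi$ on $Q$, and $\|F_Q\|_2\lesssim|Q|^{1/2}$. For $\eta\in(0,1]$ to
be chosen, set
\[
s=\eta2^l,\qquad b=R_sF_Q .
\]
Then $b-F_Q=-isTb=Dh$, where $h=-is\hA b$. Hence $b\in\cH$, and by Lemma
\ref{lem.res},
\[
\|b\|_2+s^{-1}\|h\|_2+\|Dh\|_2+s\|Tb\|_2\lesssim|Q|^{1/2}.
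\]
Lemma \ref{lem.avg} now gives
\[
|\av bQ-\xi|=|\av{Dh}Q|\le|Q|^{-1/2}\|E_lDh\|_2\lesssim\eta^{1/2}.
\]
We fix $\eta=\eta(n,\lambda,\Lambda)$ so that the left side is at most $1/2$.

Since $b\in\dom T$, we have
$\Theta_kb=-i2^k(zR_{2^kz}-z'R_{2^kz'})Tb$. Thus
$\|\Theta_kb\|_2\lesssim2^{k-l}|Q|^{1/2}$. Applying \eqref{eq.ppa} to
$b\in\cH$, we obtain
\[
\cE_Q(b|_Q)\lesssim\|b\|_2^2+\sum_{k\le l}\|\Theta_kb\|_2^2\lesssim|Q| .
\]
So $b|_Q$ satisfies \eqref{eq.test}.
\end{proof}

\subsection{Control of the lower order terms}

\begin{proposition}[Bound for the error terms]\label{prop.err}
For $z\in\Sigma_0$ and $F\in\cH$,
\[
\sum_{k\in\Z}\|\omega_kR_{2^kz}F\|_2^2\lesssim\|F\|_2^2 .
\]
\end{proposition}

\begin{proof}
Let $a_P=\|W\|_{L^n(P)}^2|P|$. Since $\omega_k\le1$, Proposition
\ref{prop.ppa} and \eqref{eq.gamma} give
\[
\sum_k\|\omega_kR_{2^kz}F\|_2^2
\lesssim\|F\|_2^2+\sum_k\|\omega_k\gamma_{2^kz}E_kF\|_2^2
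\lesssim\|F\|_2^2+\sum_{P\in\DD}a_P|\av FP|^2 .
\]
Let $P$ range over the $2^{jn}$ subcubes of $Q$ that lie $j$ generations
below $Q$. By H\"older's inequality,
\[
\sum_Pa_P=|Q|\,2^{-jn}\sum_P\Big(\int_PW^n\Big)^{2/n}
\le|Q|\Big(2^{-jn}\int_QW^n\Big)^{2/n}\le4^{-j}|Q| .
\]
Summing over $j\ge0$ gives $\sum_{P\subseteq Q}a_P\le\frac43|Q|$, and
Carleson's lemma applies.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm.dyadic}]
The function $F=(0,if)$ belongs to $\cH$. By \eqref{eq.compare} and
\eqref{eq.G0},
\[
\|G(2^kz)-G(2^kz')\|_2\lesssim\|(R_{2^kz}-R_{2^kz'})F\|_2
+\|\omega_kR_{2^kz}F\|_2+\|\omega_kR_{2^kz'}F\|_2 .
\]
Square, sum over $k$, and apply Propositions \ref{prop.qe} and
\ref{prop.err}. This proves Theorem \ref{thm.dyadic}, and with it Theorem
\ref{thm.main}.
\end{proof}

\begin{remark}[Large coercive perturbations]\label{rem.large}
Let $M=0$, let $W\in L^n(\rn)$ have any size, and suppose that
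$\re B_\cL[u,u]\ge\lambda_1\|\nabla u\|_{L^2(\ree)}^2$ on $Y^{1,2}(\ree)$ for
some $\lambda_1>0$. Taking $u(x,t)=v(x)\psi(t)$ with $|\hat\psi|^2$
concentrating at $1/z$, we get
$\re(\fa_z+\fb_z)[v,v]\ge\lambda_1\|\nabla_zv\|_2^2$ for real $z\ne0$. Each
monomial in $z$ of this form is $O(\|\nabla_zv\|_2^2)$, so the inequality
persists in $\Sigma$, with $\lambda_1/2$ in place of $\lambda_1$, once
$\delta$ is small. This replaces the second inequality in \eqref{eq.coer}.
Elsewhere the bound $\|W\|_n\le1$ affects only the constants. Hence the
conclusion of Theorem \ref{thm.main} holds, with $C$ depending also on
$\lambda_1$ and $\|W\|_n$.

For example, it holds for
$-(\nabla-i\mathbf a)\cdot A(\nabla-i\mathbf a)+V$ with any real
$\mathbf a\in L^n(\rn)^{n+1}$ and any $V\in L^{n/2}(\rn)$ with $\re V\ge0$.
Indeed, the Sobolev inequality and the diamagnetic inequality
$|\nabla|u||\le|(\nabla-i\mathbf a)u|$ give
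$\|\nabla u\|_{L^2(\ree)}\lesssim
(1+\|\mathbf a\|_n)\|(\nabla-i\mathbf a)u\|_{L^2(\ree)}$.
\end{remark}

\begin{thebibliography}{BHLMP2}

\bibitem[AAAHK]{AAAHK}
M.~A. Alfonseca, P.~Auscher, A.~Axelsson, S.~Hofmann and S.~Kim,
\emph{Analyticity of layer potentials and $L^2$ solvability of boundary value
problems for divergence form elliptic equations with complex $L^\infty$
coefficients}, Adv. Math. \textbf{226} (2011), 4533--4606.

\bibitem[AKMo]{AKMo}
S.~Armstrong, T.~Kuusi and J.-C. Mourrat,
\emph{Quantitative stochastic homogenization and large-scale regularity},
Grundlehren Math. Wiss. \textbf{352}, Springer, 2019.

\bibitem[AAM1]{AAM1}
P.~Auscher, A.~Axelsson and A.~McIntosh,
\emph{Solvability of elliptic systems with square integrable boundary data},
Ark. Mat. \textbf{48} (2010), 253--287.

\bibitem[AAM2]{AAM2}
P.~Auscher, A.~Axelsson and A.~McIntosh,
\emph{On a quadratic estimate related to the Kato conjecture and boundary
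value problems}, Contemp. Math. \textbf{505} (2010), 105--129;
arXiv:0810.3071.

\bibitem[AHLMT]{AHLMT}
P.~Auscher, S.~Hofmann, M.~Lacey, A.~McIntosh and Ph.~Tchamitchian,
\emph{The solution of the Kato square root problem for second order elliptic
operators on $\R^n$}, Ann. of Math. (2) \textbf{156} (2002), 633--654.

\bibitem[AT]{AT}
P.~Auscher and Ph.~Tchamitchian,
\emph{Square root problem for divergence operators and related topics},
Ast\'erisque \textbf{249} (1998).

\bibitem[AKM]{AKM}
A.~Axelsson, S.~Keith and A.~McIntosh,
\emph{Quadratic estimates and functional calculi of perturbed Dirac
operators}, Invent. Math. \textbf{163} (2006), 455--497.

\bibitem[Bar]{Bar}
A.~Barton, \emph{Layer potentials for general linear elliptic systems},
Electron. J. Differential Equations (2017), Paper No. 309.

\bibitem[BHLMP1]{BHLMP1}
S.~Bortz, S.~Hofmann, J.~L. Luna Garcia, S.~Mayboroda and B.~Poggi,
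\emph{Critical perturbations for second-order elliptic operators, I: Square
function bounds for layer potentials}, Anal. PDE \textbf{15} (2022),
1215--1286; arXiv:2003.02703.

\bibitem[BHLMP2]{BHLMP2}
S.~Bortz, S.~Hofmann, J.~L. Luna Garcia, S.~Mayboroda and B.~Poggi,
\emph{Critical perturbations for second order elliptic operators. Part II:
Non-tangential maximal function estimates}, arXiv:2302.02746.

\bibitem[CT]{CT}
A.~Culiuc and S.~Treil,
\emph{The Carleson embedding theorem with matrix weights},
Int. Math. Res. Not. IMRN (2019), 3301--3312.

\bibitem[GHN]{GHN}
F.~Gesztesy, S.~Hofmann and R.~Nichols,
\emph{On stability of square root domains for non-self-adjoint operators
under additive perturbations}, Mathematika \textbf{62} (2016), 111--182.

\bibitem[GH]{GH}
A.~Grau de la Herr\'an and S.~Hofmann,
\emph{Generalized local $Tb$ theorems for square functions, and
applications}, arXiv:1212.5870.

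\bibitem[HLM]{HLM}
S.~Hofmann, M.~Lacey and A.~McIntosh,
\emph{The solution of the Kato problem for divergence form elliptic operators
with Gaussian heat kernel bounds}, Ann. of Math. (2) \textbf{156} (2002),
623--631.

\bibitem[HM]{HM}
S.~Hofmann and A.~McIntosh,
\emph{The solution of the Kato problem in two dimensions},
Publ. Mat., extra volume (2002), 143--160.

\bibitem[MT]{MT}
A.~J. Morris and A.~J. Turner,
\emph{Solvability for non-smooth Schr\"odinger equations with singular
potentials and square integrable data}, arXiv:2001.11901.

\bibitem[NTV]{NTV}
F.~Nazarov, S.~Treil and A.~Volberg,
\emph{The Bellman functions and two-weight inequalities for Haar
multipliers}, J. Amer. Math. Soc. \textbf{12} (1999), 909--928.

\bibitem[Ny]{Ny}
K.~Nystr\"om, \emph{The kinetic Kato square root problem}, arXiv:2611.03104.

\bibitem[Ro1]{Ro1}
A.~Ros\'en, \emph{Layer potentials beyond singular integral operators},
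Publ. Mat. \textbf{57} (2013), 429--454.

\bibitem[Ro2]{Ro2}
A.~Ros\'en, \emph{A local $Tb$ theorem for matrix weighted paraproducts},
arXiv:1411.3376.

\end{thebibliography}

\end{document}
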